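\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\wb}[1]{\overline{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Trace forms and extensions of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
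We show that a quadratic form can become the trace form of an \'etale algebra over an extension of odd degree without being one over the ground field. There are examples in every rank $n\ge 16$ and every characteristic different from $2$, whereas Serre's description of trace forms excludes them for $n\le 7$. We also show that being a trace form does not descend from extensions of coprime degrees, and does not satisfy a local-global principle over $\QQ(X_1,\ldots,X_{12})$ with respect to the places of $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

An \'etale algebra $E$ over a field $F$ carries the quadratic form $q_E\colon x\mapsto\Tr_{E/F}(x^2)$, and it is a classical problem to decide which forms arise in this way. Over number fields the answer is known, through the work of Conner and Perlis \cite{CP}, Epkenhans \cite{Ep} and others. Over an arbitrary field of characteristic different from $2$, Serre characterized the trace forms of rank $n\le 3$ in \cite{Se84} and those of rank $n\le 7$ in \cite[Chapter IX]{Se03}. No such description is known in higher rank.

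All fields in this paper have \emph{characteristic different from $2$}, and all quadratic forms are nondegenerate. A \emph{trace form} over $F$ is a form isometric to $q_E$ for some \'etale $F$-algebra $E$, not necessarily a field.

Serre's conditions require a Stiefel--Whitney class of the form to vanish, or certain subforms to be present over $F$ or over a quadratic extension determined by the discriminant. Conditions of this kind are insensitive to extensions of odd degree: mod $2$ cohomology injects under such an extension, and the Witt index does not change, by Springer's theorem \cite{Sp}. Thus, for $n\le 7$, the following question has an affirmative answer.
\begin{quote}
\emph{If a form of rank $n$ over $F$ becomes a trace form over an extension of odd degree, is it a trace form over $F$?}
\end{quote}
An affirmative answer is necessary for a characterization like Serre's to exist in rank $n$. As far as we know, the question has not been answered for any $n\ge 8$. Odd degree descent does hold in some neighbouring problems, such as the existence of self-dual normal bases \cite{BL} and, over global fields, the existence of embeddings of maximal tori in classical groups \cite{BLP}.

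We will show that the answer is negative. Let $k$ be a field, let $\sigma$ be the automorphism of $F'=k(x_0,\ldots,x_4)$ that permutes the variables cyclically, and let $F$ be its fixed field. Then the form
\begin{equation}\label{eq:sixteen}
\qf{1,1,1,1,1,1}\perp\Tr_{F'/F}\qf{x_0,\,x_0x_1},
\end{equation}
of rank $16$, is a trace form over the quintic extension $F'$, but not over $F$. There are similar examples in all ranks $n\ge 16$ (Theorem \ref{th:main}). Hence, in these ranks, trace forms cannot be characterized by identities in the Witt ring or in mod $2$ cohomology, or by the presence of subforms. Our arguments do not decide the ranks $8\le n\le 15$. A second construction (Theorem \ref{th:points}) shows that, in large rank, recognizing a trace form includes the problem of deciding whether a given separable polynomial of odd degree has a root.

The difficulty is that nothing is known about a hypothetical algebra $E$ except its trace form. We study $E$ at the monomial valuations of a rational function field, one for each total order on the lattice of exponents. For forms built from a graph, the value groups of $E$ at such a valuation determine a matching of the graph. A single valuation gives no contradiction, so we follow the matching as the order varies. For the form \eqref{eq:sixteen} the graph is a pentagon. Its five maximal matchings are arranged in a circle, which $\sigma$ rotates, and the contradiction comes from the fact that a polytope is simply connected.

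The use of Laurent series and leading terms to restrict the subfields of a generic algebra goes back to Amitsur \cite{Am} and Amitsur--Saltman \cite{AS}; see \cite{RY} for splitting fields of torsors. The topology on the set of orders is that of \cite{Si}, and the idea of organizing orders by the vertices of a polytope is familiar from the state polytopes of \cite{BM}.

The paper is organized as follows. Section~\ref{s:prelim} collects what we need about orders, valuations and trace forms of henselian fields. In Section~\ref{s:graphs} we attach quadratic forms to graphs and obtain a matching for each order, and in Section~\ref{s:vary} we compare the matchings that belong to different orders. The counterexamples to odd degree descent are given in Section~\ref{s:pentagon}. Section~\ref{s:theta} contains the second construction and its applications to cubic extensions, to extensions of coprime degrees and to the local-global principle.

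\section{Preliminaries}\label{s:prelim}

\subsection{Trace forms and transfers}

If $R$ is an \'etale $F$-algebra and $\varphi$ is a form over $R$, we denote by $\Tr_{R/F}\varphi$ the transfer of $\varphi$ along the trace, so that $q_R=\Tr_{R/F}\qf{1}$. Transfers are transitive, commute with extension of scalars and preserve Witt equivalence. We write $m\times\varphi$ for the orthogonal sum of $m$ copies of $\varphi$. For $a\in R^\times$, let $R[\sqrt{a}]=R[X]/(X^2-a)$. Computing in the obvious bases, we get
\begin{equation}\label{eq:basic}
q_{R[\sqrt{2a}]}\cong\Tr_{R/F}\qf{2,a},\qquad
q_{R[\sqrt{a},\sqrt{b}]}\cong\Tr_{R/F}\qf{1,a,b,ab}.
\end{equation}
We will also use the isometry $\qf{2,2}\cong\qf{1,1}$.

\subsection{Orders on a lattice}

Let $M$ be a free abelian group of finite rank. By an \emph{order} on $M$ we mean a total order compatible with addition. It extends uniquely to $M_\QQ=M\otimes\QQ$. Recording the signs of the nonzero elements identifies the set $\Ord(M)$ of all orders with a closed subset of $\{\pm\}^{M\setminus\{0\}}$, so $\Ord(M)$ is a compact space. The automorphisms of $M$ act on it by transport of structure.

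A sublattice $\Pi\subset M$ is \emph{saturated} if $M/\Pi$ is torsion-free. We say that the members of a family of orders \emph{agree modulo $\Pi$} if there is an order on $M/\Pi$ such that the projection $M\to M/\Pi$ is nondecreasing for each of them.

\begin{lemma}\label{lm:polytope}
Let $f$ be a locally constant function on $\Ord(M)$ and let $\gamma$ be an automorphism of $M$ of finite order. Then there are a $\gamma$-invariant convex polytope $P\subset M\otimes\RR$ and a $\gamma$-equivariant map $\pi$ from $\Ord(M)$ onto the set of vertices of $P$ with the following properties:
\begin{enumerate}
\item $f$ factors through $\pi$;
\item for each face $Q$ of $P$, there is a family of orders that agree modulo a saturated sublattice of rank $\dim Q$ and are mapped by $\pi$ onto the set of vertices of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, there is a finite set $B\subset M\setminus\{0\}$ such that the value of $f$ at an order depends only on the signs of the elements of $B$. We may assume that $B$ is $\gamma$-invariant. Let $Z$ be the set of all sums $\sum_{m\in B}\pm m$ and let $P$ be its convex hull. For an order $\prec$, let $\pi(\prec)=\sum_{m\in B}|m|$ be the greatest element of $Z$. It is not a rational convex combination of the other elements of $Z$, so it is a vertex of $P$. Suppose $\pi(\prec)=\pi(\prec')$. Then the sum of the $\prec$-positive elements $|m|$, taken over those $m\in B$ whose sign differs for $\prec$ and $\prec'$, is zero. Hence there are no such $m$, which proves (1).

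Let $Q$ be a face and let $\Pi$ be the set of elements of $M$ parallel to $Q$. This is a saturated sublattice of rank $\dim Q$. The linear functions on $M\otimes\RR$ whose maximum on $P$ is attained exactly on $Q$ form a nonempty open subset of $\Pi^\perp$. Avoiding countably many hyperplanes of $\Pi^\perp$, we find such a function $\omega$ with $M\cap\ker\omega=\Pi$. In particular, for each vertex $p$ there is a linear function $\omega_p$ that is injective on $M$ and attains its maximum on $P$ only at $p$. If $p\in Q$, order $M$ lexicographically by the pair $(\omega,\omega_p)$. These orders agree modulo $\Pi$, and $\pi$ sends the one indexed by $p$ to $p$. This proves (2) and the surjectivity of $\pi$.
\end{proof}

\subsection{Monomial valuations and their prolongations}\label{ss:val}

We refer to \cite{EP} for the standard facts of valuation theory used below. Let $\kk$ be an algebraically closed field and let $K=\kk(M)$ be the field of fractions of the group algebra of $M$, whose basis we denote by $x^m$, $m\in M$. Each order $\prec$ defines a valuation $v=v_\prec$ on $K$, which sends a nonzero Laurent polynomial to its least exponent. The value group is $M$ and the residue field is $\kk$. For a fixed $c\in K^\times$, the value $v_\prec(c)$ is a locally constant function of $\prec$.

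Let $E$ be an \'etale $K$-algebra. Extend $v$ to a valuation $\bar{v}$ of an algebraic closure $\wb{K}$, with values in $M_\QQ$. The \emph{prolongations} of $v$ to $E$ are the finitely many maps $w=\bar{v}\circ\iota$, where $\iota\colon E\to\wb{K}$ is a homomorphism of $K$-algebras. Since any two choices of $\bar{v}$ are conjugate, the set of prolongations does not depend on this choice. The group $M_w=w(E^\times)$ contains $M$ with finite index, and the residue field of $w$ is $\kk$. If $H$ is the henselization of $(K,v)$, the groups $M_w$ are precisely the value groups of the field factors of $E\otimes_K H$.

For $a\in E^\times$ with characteristic polynomial $X^n+c_1X^{n-1}+\cdots+c_n$, the Newton polygon gives
\begin{equation}\label{eq:rho}
\rho_\prec(a):=\min_w w(a)=\min_{c_i\ne 0}\tfrac{1}{i}\,v_\prec(c_i).
\end{equation}
Therefore, $\rho_\prec(a)\in M_\QQ$ is also a locally constant function of $\prec$.

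\subsection{Graded fields and trace forms over the henselization}

Put $V=M/2M$. By Hensel's lemma, every element of value $0$ in $H$, or in a finite extension of $H$, is a $2^e$-th power for all $e$. Thus $v$ identifies the group of square classes of $H$ with $V$, and the forms $\qf{c,c}$ are hyperbolic. A diagonal form whose entries lie in distinct square classes is anisotropic, and it represents only these classes. So we can define the \emph{support} $\Supp\varphi\subset V$ of a form $\varphi$ over $H$ as the set of square classes that occur an odd number of times in a diagonalization. It depends only on the Witt class of $\varphi$, and the support of an orthogonal sum is the symmetric difference of the supports.

\begin{lemma}\label{lm:local}
Let $H'/H$ be a separable field extension of finite degree $n'$, with value group $M'$, and let $U=(2M'\cap M)/2M\subset V$. Then $|U|$ divides $[M':M]$, which divides $n'$, and $|\Supp q_{H'}|\le|U|$. If $n'$ is a power of $2$, then $\Supp q_{H'}=U$.
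\end{lemma}

\begin{proof}
Multiplication by $2$ identifies the $2$-torsion subgroup of $M'/M$ with $U$. By Ostrowski's theorem, $n'$ is the product of $[M':M]$ and a power of the characteristic exponent of $\kk$, which is odd. This gives the divisibility statements.

Let $M_2/M$ be the $2$-primary part of $M'/M$. Choose a basis $m_1,\ldots,m_r$ of $M_2$ such that $2^{e_1}m_1,\ldots,2^{e_r}m_r$ is a basis of $M$. An element of $H$ of value $2^{e_i}m_i$ has a $2^{e_i}$-th root $\tau_i$ in $H'$. The monomials $\tau_1^{j_1}\cdots\tau_r^{j_r}$, $0\le j_i<2^{e_i}$, have distinct values modulo $M$, so they form an $H$-basis of a subfield $H_2\subset H'$. This field has value group $M_2$ and is graded by $M_2/M$, with one-dimensional components. The degree $[H':H_2]$ is odd.

The trace of $H_2/H$ vanishes on the components of nonzero degree. Hence, for a homogeneous $\lambda\in H_2^\times$, the form $\Tr_{H_2/H}\qf{\lambda}$ pairs the component of degree $g$ only with that of degree $-g-\deg\lambda$. Two distinct components that are paired span a hyperbolic plane. So the form is Witt equivalent to its restriction to the sum of the components with $2g=-\deg\lambda$, whose number is $0$ or $|U|$. If $\lambda=1$, the component of degree $m+M$, where $2m\in M$, contributes the square class $2m+2M$. Thus $\Supp q_{H_2}=U$, which proves the last assertion.

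Finally, since $H'/H_2$ is a simple extension of odd degree, there is a nonzero linear map $H'\to H_2$ along which the transfer of $\qf{1}$ is Witt equivalent to $\qf{1}$ (\cite[Chapter 2, Lemma 5.8]{Sch}). This map has the form $x\mapsto\Tr_{H'/H_2}(cx)$. As $M'/M_2$ has odd order, $c$ is the product of a square and a homogeneous element $\lambda\in H_2^\times$. It follows that $\Tr_{H'/H_2}\qf{1}$ is Witt equivalent to $\qf{\lambda}$. Hence $q_{H'}$ is Witt equivalent to $\Tr_{H_2/H}\qf{\lambda}$, whose support has at most $|U|$ elements.
\end{proof}

\section{Graphs and their quadratic forms}\label{s:graphs}

Let $G$ be a finite simple graph \emph{without cycles of length $3$ or $4$}, and let $Y$ be a set of vertices of $G$. Take for $M$ the free abelian group on all the vertices of $G$. Then $K=\kk(M)$ is the field of rational functions in variables $x^y$ indexed by the vertices. We regard each vertex $y$ as an element of $V=M/2M$, and each edge $yz$ as the element $y+z$ of $V$. Let $S\subset V$ consist of the vertices in $Y$ and all the edges.

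\begin{df}\label{df:type}
Let $N$ be the number of edges of $G$, and let $\kappa\in\{0,1\}$ be the parity of $|Y|$. An \'etale $K$-algebra $E$ is \emph{of type $(G,Y)$} if, for some $\veps\in\{0,1\}$, the form $q_E$ is isometric to the diagonal form with the following entries: $x^y$ for each $y\in Y$, $x^yx^z$ for each edge $yz$, and $1$ repeated $N+\kappa+\veps$ times.
\end{df}

The rank of such an algebra is $|Y|+2N+\kappa+\veps$, which has the parity of $\veps$. We are going to show that this rank is barely large enough to produce all the square classes in $S$.

\subsection{Weights of subspaces}

Give weight $1$ to each vertex in $Y$, weight $2$ to each edge, and weight $0$ to all other elements of $V$. For $\Sigma\subset V$, let $\wt(\Sigma)$ be the sum of the weights of its elements. Thus $\wt(V)=|Y|+2N$.

\begin{lemma}\label{lm:weight}
Every subspace $U\subset V$ satisfies $\wt(U)\le|U|$. If equality holds, then $U$ is one of the following:
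\begin{enumerate}
\item[(a)] $\spn(y,z)$, where $yz$ is an edge with $y,z\in Y$;
\item[(b)] $\spn(e)$, where $e$ is an edge;
\item[(c)] $\spn(e,e')$, where $e$ and $e'$ are distinct edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices that lie in $U$. If an edge lies in $U$ and has one end in $A$, then it has both ends in $A$. So the edges in $U$ form a graph $C_0$ on the vertex set $A$, together with connected graphs $C_1,\ldots,C_t$ that are disjoint from each other and from $A$. Put $r_0=|A|$ and, for $i>0$, let $r_i+1\ge 2$ be the number of vertices of $C_i$. Then $\dim U\ge\sum r_i$. Let $w_i$ be the contribution of $C_i$ to $\wt(U)$. We discard $C_0$ if it is empty. If no $C_i$ remains, then $\wt(U)=0<|U|$.

A subgraph of $G$ on $m$ vertices has no triangles, so it has at most $m^2/4$ edges by Mantel's theorem, and it is a forest if $m\le 4$. Hence $w_0\le 1$ if $r_0=1$, $w_0\le 4$ if $r_0=2$, and $w_0\le r_0+r_0^2/2<2^{r_0}$ if $r_0\ge 3$. For $i>0$, we have $w_i=2r_i$ if $r_i\le 3$, and $w_i\le(r_i+1)^2/2<2^{r_i}$ if $r_i\ge 4$. In all cases $w_i\le 2^{r_i}$. For $i=0$, equality means that $C_0$ is an edge with both ends in $Y$. For $i>0$, it means that $C_i$ has one or two edges. Now
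\[
\wt(U)=\sum w_i\le\sum 2^{r_i}\le 2^{\sum r_i}\le|U|,
\]
and the middle inequality is strict unless there is only one summand, or there are two and both have $r_i=1$. The result follows.
\end{proof}

\subsection{The matching attached to an order}

A \emph{matching of $Y$} will mean a set of $\lfloor|Y|/2\rfloor$ pairwise disjoint edges with all their ends in $Y$. It covers $Y$ if $|Y|$ is even and misses one vertex of $Y$ otherwise. For a prolongation $w$, we put $U_w=(2M_w\cap M)/2M$.

\begin{proposition}\label{pr:matching}
Let $E$ be of type $(G,Y)$ and let $\prec$ be an order on $M$. Then each prolongation $w$ of $v_\prec$ to $E$ satisfies $\dim U_w\le 2$, and either $M_w\subset\frac12M$ or $[M_w:M]$ is odd. Moreover, there is a matching $\mu(\prec)$ of $Y$ such that the two-dimensional subspaces among the $U_w$ are precisely the subspaces $\spn(y,z)$ with $yz\in\mu(\prec)$.
\end{proposition}

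\begin{proof}
Write $E\otimes_KH$ as a product of fields $H_j$. Let $n_j$, $M_j$ and $U_j$ be the degree, the value group and the subspace attached to $H_j$ in Lemma \ref{lm:local}. Put
\[
\Sigma_j=\Supp q_{H_j}\quad\text{and}\quad\delta_j=n_j-\wt(\Sigma_j).
\]
If $n_j$ is a power of $2$, then $\Sigma_j=U_j$, and $\delta_j\ge 0$ by Lemmas \ref{lm:local} and \ref{lm:weight}. Otherwise $|\Sigma_j|\le|U_j|\le n_j/3$, and hence $\delta_j\ge n_j/3$. Note that $\delta_j=1$ if $n_j=1$, so $\delta_j\ge 1$ whenever $n_j$ is odd.

By Definition \ref{df:type}, each element of $S$ lies in an odd number of the sets $\Sigma_j$, and each nonzero element of $V\setminus S$ lies in an even number of them. Hence $\Delta=\sum_j\wt(\Sigma_j)-\wt(V)$ is even and nonnegative, and it vanishes only if each element of $S$ lies in exactly one $\Sigma_j$. Comparing ranks, we obtain
\[
\Delta+\sum_j\delta_j=\kappa+\veps\le 2.
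\]
If $\veps=1$, then some $n_j$ is odd and contributes at least $1$ to this sum. So in any case
\[
\Delta+\sum_{n_j\text{ even}}\delta_j\le\kappa\le 1.
\]
It follows that $\Delta=0$ and that every even $n_j$ is a power of $2$. There are three kinds of factors to consider.

If $n_j$ is odd, then $[M_j:M]$ is odd, $U_j=0$ and $|\Sigma_j|\le 1$. Either $n_j=1$ and $\Sigma_j=\{0\}$, or $\wt(\Sigma_j)=n_j-\delta_j>0$. In both cases $\Sigma_j\subset S\cup\{0\}$.

If $n_j$ is even and $\delta_j=0$, then $n_j=\wt(U_j)\le|U_j|\le[M_j:M]\le n_j$. Hence $M_j\subset\frac12M$, and $U_j$ is one of the subspaces (a), (b), (c) of Lemma \ref{lm:weight}.

Finally, there is at most one $j$ with $n_j$ even and $\delta_j=1$. For this $j$, the weight of $U_j$ is odd, so $U_j$ contains an odd number of vertices from $Y$. If it contained three of them, their sum would be a nonzero element of $V\setminus S$, so it would also lie in some other $\Sigma_i$. But the sets $\Sigma_i$ of the first two kinds do not contain a sum of three distinct vertices. The same argument applies to any vector of $U_j\setminus Y$ with an odd number of nonzero coordinates. So $U_j$ contains exactly one vector with an odd number of nonzero coordinates, and this is a vertex $y\in Y$. Such vectors make up half of $U_j$, and hence $U_j=\spn(y)$, $n_j=2$ and $M_j\subset\frac12M$.

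Next we exclude the case $U_j=\spn(e,e')$ of (c). Since $G$ has no triangles, $e+e'$ is a nonzero element of $V\setminus S$. So it lies in another $\Sigma_i$, which can only be a subspace $\spn(f,f')$ of the same kind, with $f+f'=e+e'$. The edges $e,e',f,f'$ are distinct because $\Delta=0$. Their sum is zero, so they contain a cycle of length at most $4$, a contradiction.

Let $\mu(\prec)$ be the set of edges $yz$ that occur in case (a). They are pairwise disjoint because $\Delta=0$. A vertex of $Y$ that they do not cover lies in some $\Sigma_j$ with $n_j$ even and $\delta_j=1$, or in some $\Sigma_j$ with $n_j$ odd and $\delta_j\ge 2$. Each of these sets contains only one vertex, there is at most one of the former kind, and $\sum\delta_j\le 2$. Hence at most one vertex of $Y$ is not covered.
\end{proof}

\section{Dependence of the matching on the order}\label{s:vary}

Throughout this section, $E$ is an \'etale $K$-algebra of type $(G,Y)$, and $\mu$ is the function on $\Ord(M)$ defined in Proposition \ref{pr:matching}.

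\subsection{Nearby orders}

\begin{lemma}\label{lm:loc_const}
The function $\mu$ is locally constant.
\end{lemma}

\begin{proof}
Let $yz\in\mu(\prec)$. There are a prolongation $w_0$ of $v_\prec$ and elements $a,b\in E^\times$ with $w_0(a)=y/2$ and $w_0(b)=z/2$. We claim that they can be chosen so that $\rho_\prec(a)=y/2$ and $\rho_\prec(b)=z/2$. Put $c=a^2/x^y$. For all but finitely many $\lambda\in\kk^\times$, we have $w(1+\lambda c)=\min(0,w(c))$ for every prolongation $w$. Then $1+\lambda c$ is invertible, and $a'=a/(1+\lambda c)$ satisfies
\[
w(a')-y/2=|w(a)-y/2|
\]
for every $w$. So we may replace $a$ by $a'$, and we treat $b$ in the same way.

We now have
\[
\rho_\prec(a)=y/2,\quad\rho_\prec(b)=z/2,\quad\rho_\prec(ab)=(y+z)/2.
\]
By \eqref{eq:rho}, these equalities persist for all orders $\prec'$ in a neighbourhood of $\prec$. A prolongation $w$ of $v_{\prec'}$ with $w(ab)=(y+z)/2$ must then have $w(a)=y/2$ and $w(b)=z/2$. Hence $U_w=\spn(y,z)$ and $yz\in\mu(\prec')$. Thus $\mu(\prec)\subset\mu(\prec')$ for all $\prec'$ close to $\prec$, and the two sets have the same size.
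\end{proof}

\subsection{Orders that agree modulo a sublattice}

Let $\Pi\subset M$ be a saturated sublattice, and put $\wb{M}=M/\Pi$ and $\wb{V}=\wb{M}/2\wb{M}$. We say that an edge $yz$ is \emph{degenerate} if the image of $\spn(y,z)$ in $\wb{V}$ has dimension at most $1$. For a matching $\nu$, let $\cP_\Pi(\nu)$ be the set of the images of $\spn(y,z)$ in $\wb{V}$, as $yz$ runs over the nondegenerate edges of $\nu$.

\begin{proposition}\label{pr:coarse}
If $\prec$ and $\prec'$ agree modulo $\Pi$, then $\cP_\Pi(\mu(\prec))=\cP_\Pi(\mu(\prec'))$.
\end{proposition}

\begin{proof}
Composing $v_\prec$ or $v_{\prec'}$ with the projection $M\to\wb{M}$, we obtain the same valuation $u$ of $K$: it sends a Laurent polynomial to the least of the images of its exponents. The projection of an extension of $v_\prec$ to $\wb{K}$ is an extension of $u$. Hence, by the conjugacy of extensions, the prolongations of $u$ to $E$ are exactly the projections of the prolongations $w$ of $v_\prec$. Their value groups are the images $\wb{M}_w$ of the groups $M_w$ in $\wb{M}_\QQ$.

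The subspace $(2\wb{M}_w\cap\wb{M})/2\wb{M}$ of $\wb{V}$ is the image of $U_w$. Indeed, this is clear if $M_w\subset\frac12M$, and both subspaces are zero if $[M_w:M]$ is odd. By Proposition \ref{pr:matching}, the two-dimensional subspaces obtained in this way form the set $\cP_\Pi(\mu(\prec))$. So this set depends only on $u$.
\end{proof}

For $\chi\in M$, let $T(\chi)$ be the set of vertices whose coefficient in $\chi$ is odd. It is nonempty if $\chi$ generates a saturated sublattice of rank $1$.

\begin{corollary}\label{cor:wall}
Suppose that $\prec$ and $\prec'$ agree modulo a saturated sublattice $\ZZ\chi$ of rank $1$, and let $e\in\mu(\prec)\setminus\mu(\prec')$. Then $T(\chi)$ contains an end of $e$. Moreover, $T(\chi)$ contains at most one vertex that is not an end of $e$, and such a vertex is joined to an end of $e$ by an edge of $\mu(\prec')$.
\end{corollary}

\begin{proof}
Write $e=yz$ and denote the image of $\chi$ in $V$ again by $\chi$. If $e$ is degenerate, then $\chi\in\spn(y,z)$ and the assertion is clear. Otherwise, Proposition \ref{pr:coarse} gives an edge $y'z'\in\mu(\prec')$ such that $\spn(y,z,\chi)=\spn(y',z',\chi)$. This space has dimension $3$, so the two edges have a common end, say $y'=y$, and then $z'\ne z$. Since $z\notin\spn(y,z')$, we obtain $\chi\in z+\spn(y,z')$.
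\end{proof}

\subsection{Automorphisms}

Let $\gamma$ be an automorphism of the field $K$ that maps $\kk$ onto itself and permutes the variables $x^y$ according to an automorphism of $(G,Y)$. We also denote by $\gamma$ the induced automorphisms of $G$ and $M$.

\begin{lemma}\label{lm:equivariant}
Suppose $E=E_0\otimes_FK$, where $F$ is a subfield of $K$ fixed pointwise by $\gamma$ and $E_0$ is an \'etale $F$-algebra. Then $\mu$ is $\gamma$-equivariant.
\end{lemma}

\begin{proof}
Let $\prec'$ be the image of $\prec$ under $\gamma$, so that $v_{\prec'}=\gamma\circ v_\prec\circ\gamma^{-1}$. If $w$ is a prolongation of $v_\prec$ to $E$, then $w'=\gamma\circ w\circ(\mathrm{id}\otimes\gamma)^{-1}$ is a prolongation of $v_{\prec'}$, and $U_{w'}=\gamma(U_w)$.
\end{proof}

\section{Failure of odd degree descent}\label{s:pentagon}

The following device will allow us to increase the rank of our examples. For $m=2j+\veps$, with $j\ge 0$ and $\veps\in\{0,1\}$, take new variables $p_1,p'_1,\ldots,p_j,p'_j$ and put
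\[
\psi_m=\qf{2,p_1p'_1}\perp\cdots\perp\qf{2,p_jp'_j}\perp\veps\times\qf{1}.
\]
By \eqref{eq:basic}, this is a trace form of rank $m$. In terms of Definition \ref{df:type}, the new variables will be the ends of $j$ isolated edges of $G$, and they will not belong to $Y$.

\subsection{Matchings of a pentagon}

Let $G$ be the union of a pentagon and some isolated edges. Let $Y=\{y_i\mid i\in\ZZ/5\}$ be the set of vertices of the pentagon, whose edges are $e_i=y_iy_{i+1}$. There are five matchings of $Y$, namely,
\[
\nu_i=\{e_{2i},e_{2i+2}\},\quad i\in\ZZ/5.
\]
Two distinct matchings $\nu_i$ and $\nu_j$ have a common edge if and only if $j=i\pm1$. The rotation $y_i\mapsto y_{i+1}$ sends $\nu_i$ to $\nu_{i+3}$.

Let $E$ be of type $(G,Y)$, and define $f\colon\Ord(M)\to\ZZ/5$ by $\mu(\prec)=\nu_{f(\prec)}$.

\begin{lemma}\label{lm:pentagon}
Consider a family of orders that agree modulo a saturated sublattice $\Pi$.
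\begin{enumerate}
\item If $\Pi$ has rank $1$, then any two values of $f$ on the family differ by $0$ or $\pm1$.
\item If $\Pi$ has rank $2$, then $f$ does not take all five values on the family.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then two of the matchings have no common edge. Up to a rotation, they are $\{y_0y_1,y_2y_3\}$ and $\{y_1y_2,y_3y_4\}$. Write $\Pi=\ZZ\chi$. Corollary \ref{cor:wall}, applied to the edge $y_0y_1$ of the first, gives $T(\chi)\subset\{y_0,y_1,y_2\}$. Applied to the edge $y_3y_4$ of the second, it shows that $T(\chi)$ contains $y_3$ or $y_4$, a contradiction.

If (2) fails, then all the sets $\cP_\Pi(\nu_i)$ are equal to the same set $\cP$, by Proposition \ref{pr:coarse}. Note that $|\cP|\le 2$ and that the images $\bar{y}_i\in\wb{V}$ span a space of dimension at least $3$.

If $|\cP|=2$, then each of the five edges gives a member of $\cP$, and $e_{2i}$ and $e_{2i+2}$ give different members for all $i$. This is impossible because $5$ is odd.

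If $\cP$ is empty, then all five edges are degenerate. But among three vertices with linearly independent images, two are adjacent, a contradiction.

If $\cP=\{W\}$, we may assume that $\bar{y}_0\notin W$. Then the edges $e_4$ and $e_0$, which contain $y_0$, are degenerate. In particular, $\bar{y}_1\in\spn(\bar{y}_0)$, so $\bar{y}_1$ is not a nonzero element of $W$, and $e_1$ is degenerate, too. Since $\nu_2=\{e_4,e_1\}$, the set $\cP_\Pi(\nu_2)$ is empty, again a contradiction.
\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{th:main}
Let $k$ be a field of characteristic different from $2$ and let $n\ge 16$. Let $F'$ be the field of rational functions over $k$ in the variables $x_i$, $i\in\ZZ/5$, and the variables of $\psi_{n-16}$. Let $F$ be the fixed field of the $k$-automorphism $\sigma$ of $F'$ that sends $x_i$ to $x_{i+1}$ and fixes the other variables. Then the form
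\[
q=6\times\qf{1}\perp\Tr_{F'/F}\qf{x_0,\,x_0x_1}\perp\psi_{n-16},
\]
of rank $n$, is not a trace form over $F$, but it becomes a trace form over the extension $F'/F$ of degree $5$.
\end{theorem}

\begin{proof}
Over $F'$, the transfer becomes the diagonal form with the ten entries $x_i$ and $x_ix_{i+1}$. By \eqref{eq:basic}, the trace form of the algebra
\[
F'[\sqrt{x_0},\sqrt{x_1}]\times F'[\sqrt{x_2},\sqrt{x_3}]\times F'[\sqrt{2x_4}]\times\prod_{i\in\{1,3,4\}}F'[\sqrt{2x_ix_{i+1}}]
\]
is the orthogonal sum of this diagonal form and $\qf{1,1,2,2,2,2}\cong 6\times\qf{1}$. Hence $q$ is a trace form over $F'$.

Assume that $q\cong q_{E_0}$ for an \'etale $F$-algebra $E_0$. Let $\kk$ be an algebraic closure of $k$ and let $K=F'\otimes_k\kk$. We identify $K$ with $\kk(M)$ for the graph of the previous subsection, so that $x_i=x^{y_i}$. Then $E=E_0\otimes_FK$ is of type $(G,Y)$. Extend $\sigma$ to $K$ by $\kk$-linearity. By Lemmas \ref{lm:loc_const} and \ref{lm:equivariant}, the function $f$ is locally constant and satisfies $f\circ\sigma=f+3$. Lemma \ref{lm:polytope} allows us to regard $f$ as a function on the vertices of a $\sigma$-invariant polytope $P$, with the same property.

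If $p$ and $p'$ are the ends of an edge of $P$, then Lemma \ref{lm:pentagon}(1) gives a unique integer $c(p,p')\in\{0,\pm1\}$ congruent to $f(p')-f(p)$ modulo $5$. Thus $c$ is an integral $1$-cochain on the cell complex formed by the faces of $P$, and it is invariant under $\sigma$. Along the boundary of a two-dimensional face, the values of $f$ describe a closed walk on the cycle $\ZZ/5$, which misses a point by Lemma \ref{lm:pentagon}(2). The sum of the steps of such a walk is zero, so $c$ is a cocycle.

Since $P$ is contractible, there is an integer-valued function $h$ on the vertices of $P$ with $c(p,p')=h(p')-h(p)$. As the vertices and edges of $P$ form a connected graph, we may add a constant to $h$ so that $h\equiv f\pmod 5$. For the same reason, the invariance of $c$ implies that $h\circ\sigma-h$ is a constant. This constant is congruent to $3$ modulo $5$. On the other hand, summing over all vertices of $P$ shows that it is $0$. This contradiction completes the proof.
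\end{proof}

\section{Forms that detect rational points}\label{s:theta}

\subsection{Rigidity of perfect matchings}

When $|Y|$ is even, the matching cannot move at all.

\begin{proposition}\label{pr:rigid}
Let $(G,Y)$ be as in Section \ref{s:graphs}, with $|Y|$ even, and let $E$ be of type $(G,Y)$. Then $\mu(\prec)$ does not depend on $\prec$.
\end{proposition}

\begin{proof}
The vertices and edges of a polytope form a connected graph. So, by Lemmas \ref{lm:polytope} and \ref{lm:loc_const}, it suffices to compare two orders $\prec$ and $\prec'$ that agree modulo a saturated sublattice $\ZZ\chi$ of rank $1$. Suppose $\mu(\prec)\ne\mu(\prec')$. Both matchings cover $Y$, so their symmetric difference is a union of alternating cycles, each of length at least $6$. Hence $\mu(\prec)\setminus\mu(\prec')$ contains three pairwise disjoint edges. By Corollary \ref{cor:wall}, the set $T(\chi)$ meets all three, but it has at most one vertex outside the first. This is impossible.
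\end{proof}

\subsection{Construction of the forms}

Let $k$ be a field and let $L$ be an \'etale $k$-algebra of odd rank $d\ge 3$. One of the factors of $L$ has odd degree, and over this field $q_L$ represents $1$. By Springer's theorem, we can write
\[
q_L\cong\qf{1}\perp\varphi
\]
over $k$. Fix a basis $\omega_1,\ldots,\omega_d$ of $L$ and an integer $n\ge 8d+2$. Let $F$ be the field of rational functions over $k$ in the variables $s,t,\xi_1,\ldots,\xi_d,\eta_1,\ldots,\eta_d$ and the variables of $\psi_{n-8d-2}$. We abbreviate this to $F=k(X)$. Consider the generic elements $a=\sum\xi_i\omega_i$ and $b=\sum\eta_i\omega_i$ of $L_F=L\otimes_kF$, and define
\begin{equation}\label{eq:theta}
q=\qf{1,1,2}\perp 3\times\varphi\perp\qf{s,t}\perp\Tr_{L_F/F}\qf{a,\,b,\,sa,\,ab,\,bt}\perp\psi_{n-8d-2}.
\end{equation}
This is a form of rank $n$ over $F$.

\begin{theorem}\label{th:points}
Let $k$ be a field of characteristic different from $2$, let $L$ be an \'etale $k$-algebra of odd rank $d\ge 3$, and let $n\ge 8d+2$. For any field extension $k'/k$, the form \eqref{eq:theta} is a trace form over $k'(X)$ if and only if there is a homomorphism of $k$-algebras $L\to k'$.
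\end{theorem}

\begin{proof}
The construction commutes with extension of $k$, so we may assume $k'=k$.

Suppose first that $L=k\times L'$. Then $\varphi\cong q_{L'}$ by Witt cancellation. Put $R=L'\otimes_kF$ and write $a=(a_0,a')$ and $b=(b_0,b')$ in $L_F=F\times R$. Consider the algebra
\begin{multline*}
F[\sqrt{s},\sqrt{a_0}]\times F[\sqrt{b_0},\sqrt{t}]\times F[\sqrt{2a_0b_0}]\\
\times R[\sqrt{a'},\sqrt{b'}]\times R[\sqrt{2sa'}]\times R[\sqrt{2b't}].
\end{multline*}
By \eqref{eq:basic}, its trace form is
\[
\qf{1,s,a_0,sa_0,\;1,b_0,t,b_0t,\;2,a_0b_0}\perp\Tr_{R/F}\qf{1,a',b',a'b',\;2,sa',\;2,b't}.
\]
Since $\Tr_{R/F}\qf{1,2,2}\cong 3\times\varphi$, adding $\psi_{n-8d-2}$ gives $q$. So $q$ is a trace form.

Conversely, suppose $q\cong q_{E_0}$ for an \'etale $F$-algebra $E_0$. Let $\kk$ be an algebraic closure of $k$, let $K=\kk(X)$, and let $I$ be the set of the $d$ homomorphisms of $k$-algebras $L\to\kk$. For $\iota\in I$, put $a_\iota=\sum_i\iota(\omega_i)\xi_i$ and $b_\iota=\sum_i\iota(\omega_i)\eta_i$. The matrix $(\iota(\omega_i))$ is invertible, so we can use the $a_\iota$ and $b_\iota$ as variables in place of the $\xi_i$ and $\eta_i$. Let $Y=\{s,t\}\cup\{a_\iota,b_\iota\mid\iota\in I\}$. Let $G$ consist of the $d$ paths
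\[
s\text{ --- }a_\iota\text{ --- }b_\iota\text{ --- }t\qquad(\iota\in I)
\]
and the isolated edges that correspond to $\psi_{n-8d-2}$. All cycles of $G$ have length $6$, and $E=E_0\otimes_FK$ is of type $(G,Y)$.

A matching of $Y$ contains an edge $sa_\iota$ for exactly one $\iota$. It must then consist of $sa_\iota$, $b_\iota t$ and the middle edges of the other paths. So the matchings of $Y$ correspond bijectively to the elements of $I$.

Each $\gamma\in\Aut(\kk/k)$ extends to an automorphism of $K$ that fixes $F$. It sends $a_\iota$ to $a_{\gamma\iota}$ and $b_\iota$ to $b_{\gamma\iota}$. By Proposition \ref{pr:rigid} and Lemma \ref{lm:equivariant}, the constant value of $\mu$ is invariant under all these automorphisms. Hence some $\iota\in I$ is fixed by $\Aut(\kk/k)$. Its image is both separable and purely inseparable over $k$, so $\iota(L)=k$.
\end{proof}

\subsection{Applications}

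\begin{corollary}\label{cor:cubic}
Let $k_0$ be a field of characteristic different from $2$ and let $n\ge 26$. Over a suitable field of rational functions over $k_0$, there is a form of rank $n$ that is not a trace form but becomes one over a cubic extension.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:points} to the rational function field $k=k_0(u)$ and its separable cubic extension $L$ generated by a root of $Z^3-uZ-u$.
\end{proof}

For $k_0=\QQ$ we can also take $k=\QQ$ and $L=\QQ(\sqrt[3]{2})$, with $\varphi=\qf{2,-6}$. Then \eqref{eq:theta} gives an example of rank $26$ over $\QQ(X_1,\ldots,X_8)$.

\begin{corollary}\label{cor:hasse}
There is a form of rank $42$ over $F=\QQ(X_1,\ldots,X_{12})$ that is not a trace form, but becomes one over each of the following fields:
\begin{enumerate}
\item a quadratic extension of $F$ and a cubic extension of $F$;
\item $\RR(X_1,\ldots,X_{12})$ and $\QQ_p(X_1,\ldots,X_{12})$ for every prime $p$.
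\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:points} to $L=\QQ(\sqrt[3]{19})\times\QQ(\sqrt{-3})$, the algebra defined by the polynomial $(Z^3-19)(Z^2+Z+1)$ of \cite{BB}. It has no homomorphism to $\QQ$, and (1) is clear. For (2), note that $19$ is a cube in $\RR$, in $\QQ_3$ and in $\QQ_p$ for $p\equiv 2\pmod 3$, while $-3$ is a square in $\QQ_p$ for $p\equiv 1\pmod 3$.
\end{proof}

\begin{remark}
A form $q$ of rank $n\ge 2$ is a trace form if and only if, over a separable closure, it has an orthonormal basis that is permuted by the Galois group. The basis vectors are then the primitive idempotents of the algebra. The unordered orthonormal bases are the points of a homogeneous space of $\mathrm{SO}(q)$ whose geometric stabilizer is the alternating group $A_n$. For the form in Corollary \ref{cor:hasse}, this space has a zero-cycle of degree one and no rational point. Homogeneous spaces with finite stabilizers that have this property were first constructed by Florence \cite{Fl}.
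\end{remark}

\end{document}
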